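\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title{Counting the edge states under magnetic steps}
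\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the eigenvalues that a sign-changing magnetic step creates below the lowest Landau level of the semiclassical Dirichlet magnetic Laplacian. Their number has the bulk order $h^{-1}$ and is determined by the harmonic measure of the edge. Almost all of them are exponentially close to the Landau level, at rates given by an obstacle problem. For a smooth closed edge we prove a three-term Weyl law with bounded remainder. We also show that a broken edge of any opening, with the stronger field on its convex side, carries arbitrarily many bound states once the weaker field is small enough.
\end{abstract}
\maketitle

\section{Introduction}

A planar magnetic field that jumps from one sign to the other across a curve traps quantum particles. This paper determines, in the semiclassical limit, how many states are trapped and at which energies.

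Let $\Om\subset\R^2$ be a bounded simply connected Lipschitz domain. The \emph{magnetic edge} is a simple, piecewise smooth curve $\Gamma\subset\Om$ with the following properties:
\begin{enumerate}
\item $\Gamma$ is either closed or an arc joining two distinct points of $\partial\Om$.
\item The two components $\Om_1,\Om_2$ of $\Om\setminus\Gamma$ are Lipschitz domains.
\end{enumerate}
Let $\mathbf F\in H^1(\Om;\R^2)$ satisfy
\begin{equation}\label{eq:field}
\curl\mathbf F=\one_{\Om_1}+a\one_{\Om_2},\qquad -1<a<0,
\end{equation}
and put $b=|a|$. For $h>0$, let $(\lambda_n(h))_{n\geq1}$ be the eigenvalues, repeated according to multiplicity, of the Dirichlet realization in $\Om$ of
\[
\mathcal P_h=-(h\nabla-i\mathbf F)^2 .
\]
The lowest Landau level is $bh$. If a Dirichlet condition is added on $\Gamma$, no eigenvalue lies below $bh$. We therefore call \emph{edge states} the eigenfunctions with $\lambda_n(h)<bh$. They arise in the study of snake orbits in a two-dimensional electron gas \cite{RP}, and of superconductivity under a step field \cite{AK}.

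For a straight edge in the plane and $h=1$, the spectrum begins at a number $\beta_a\in(0,b)$, see \cite{HPRS,AK}. Assaad, Helffer and Kachmar \cite{AHK} asked how the shape of the edge affects the energies of the bound states. For fixed $n$, they obtained a three-term expansion of $\lambda_n(h)\sim\beta_ah$ in terms of the curvature near its maximum. Fournais, Helffer, Kachmar and Raymond \cite{FHKR} then showed that, for a smooth closed edge and fixed $E\in(\beta_a,b)$, the number of eigenvalues below $Eh$ is asymptotic to a multiple of $|\Gamma|h^{-1/2}$.

These results turn out to concern a vanishing fraction of the edge states. The others depend on the shape of the edge in a nonlocal way. To describe them, we set
\[
N_h(\tau)=\#\big\{n:\ \lambda_n(h)<bh-e^{-2\tau/h}\big\},\qquad 0<\tau\leq\infty,
\]
so that $N_h(\infty)$ is the total number of edge states. Three objects enter the asymptotics.

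\medskip\noindent\emph{The harmonic measure of the edge.} This is the bounded harmonic function $\omega$ in $\Om_2$ with boundary values $1$ on $\Gamma$ and $0$ on $\partial\Om_2\setminus\overline\Gamma$.

\medskip\noindent\emph{An obstacle problem.} Let $U_\tau$ be the minimizer of
\begin{equation}\label{eq:obstacle}
\int_{\Om_2}\Big(\frac12|\nabla U|^2-bU\Big)dx\quad\text{over}\quad\{U\in H^1_0(\Om_2):\ U\leq\tau\}.
\end{equation}
We define
\begin{equation}\label{eq:Phi}
W_\tau=\{x\in\Om_2:\ U_\tau(x)<\tau\},\qquad \Phi(\tau)=b\int_{W_\tau}\omega\,dx .
\end{equation}
The function $\Phi$ increases strictly from $0$ to $\Phi(\infty)=b\int_{\Om_2}\omega\,dx$ on $(0,\tau_*]$, where $\tau_*=\max U_\infty$, and is constant afterwards (Lemma~\ref{lem:Phi}).

\medskip\noindent\emph{A spectral constant.} We denote by $\gamma_a>0$ the unique number for which the Dirichlet realization of $-\frac{d^2}{dt^2}+(t-\gamma_a)^2$ on $\R_+$ has ground state energy $2+|a|$.

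\medskip
Our first theorem covers the geometry of \cite{AHK} and needs no hypothesis on the curvature.

\begin{theorem}\label{thm:general}
For every $\tau\in(0,\infty]$, as $h\to0$,
\[
N_h(\tau)=\frac{\Phi(\tau)}{2\pi h}+o(h^{-1}).
\]
In particular, the number of edge states is asymptotic to $\displaystyle\frac{|a|}{2\pi h}\int_{\Om_2}\omega\,dx$.
\end{theorem}

Much more can be said under the following assumption.

\begin{assumption}\label{ass}
The boundary $\partial\Om$ is smooth, and $\Gamma$ is a smooth closed curve.
\end{assumption}

In this case we put $\Capa=\int_{\Om_2}|\nabla\omega|^2dx$. If $\Om_2$ lies outside $\Gamma$, this is the capacity of the condenser $(\Gamma,\partial\Om)$. If $\Om_2$ lies inside, then $\omega=1$ and $\Capa=0$.

\begin{theorem}\label{thm:closed}
Under Assumption~\ref{ass}, as $h\to0$,
\begin{equation}\label{eq:three}
N_h(\infty)=\frac{|a|}{2\pi h}\int_{\Om_2}\omega\,dx-\frac{\gamma_a|\Gamma|}{2\pi\sqrt h}-\frac{\Capa}{4\pi}\log\frac1h+\OO(1).
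\end{equation}
Moreover, for every $\tau_0>0$ and uniformly with respect to $\tau\geq\tau_0$,
\begin{equation}\label{eq:two}
N_h(\tau)=\frac{\Phi(\tau)}{2\pi h}-\frac{\gamma_a|\Gamma|}{2\pi\sqrt h}+\OO\Big(\log\frac1h\Big).
\end{equation}
\end{theorem}

\begin{rem}
The remainder in \eqref{eq:three} cannot be replaced by a convergent term, since $N_h(\infty)$ is an integer. The sets $W_\tau$ form the weak Hele-Shaw flow in which fluid enters $\Om_2$ through its whole boundary at constant pressure. In that picture, $\Phi(\tau)/b$ is the volume that has entered through the edge by time $\tau$.
\end{rem}

Inverting the counting function locates the individual eigenvalues. Here $\Phi^{-1}$ is the inverse of the restriction of $\Phi$ to $(0,\tau_*)$.

\begin{cor}\label{cor}
Let $n=n(h)$ be such that $2\pi hn$ stays in a compact subset of $(0,\Phi(\infty))$. Then
\[
\log\big(bh-\lambda_n(h)\big)=-\frac2h\Phi^{-1}(2\pi hn)+o(h^{-1}).
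\]
Under Assumption~\ref{ass}, the binding energy is determined up to a power of $h$:
\[
bh-\lambda_n(h)=h^{\OO(1)}\exp\Big(-\frac2h\,\Phi^{-1}\big(2\pi hn+\gamma_a|\Gamma|\sqrt h\big)\Big).
\]
\end{cor}

The same mechanism applies to broken edges, which are listed as an open problem in \cite{AHK}. Let $\mathcal L_{a,\alpha}$ be the magnetic Laplacian in $\R^2$, with $h=1$, whose field equals $1$ in a sector of opening $\alpha\in(0,\pi)$ and $a$ outside. Its essential spectrum begins at $\beta_a$ \cite[Appendix~A]{Mi}.

\begin{theorem}\label{thm:corner}
For every $\alpha\in(0,\pi)$ and every integer $n\geq1$, there is $a_0<0$ such that $\mathcal L_{a,\alpha}$ has at least $n$ eigenvalues below $\beta_a$ whenever $a_0<a<0$.
\end{theorem}

\subsubsection*{Comparison with earlier situations}
For the Neumann Laplacian with a constant field, Frank \cite{Fr} counted the eigenvalues below a fixed fraction of the Landau level. At the Landau level itself, Fournais, Frank, Goffeng, Kachmar and Sundqvist \cite{FFGKS} used index theory and found the total flux as the leading coefficient. The competition between an attractive boundary and a Dirichlet boundary has been studied by separation of variables, for a strip and an annulus in \cite{FK}, and for an annulus with a Robin condition in \cite{NA}. In our problem the edge is the attractive boundary. We know of no earlier count at the Landau level for a magnetic step, and of no earlier treatment of this competition without symmetry.

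Exponentially small eigenvalues of the Dirichlet--Pauli operator were related to the torsion function in \cite{EKP,HS}, and to Hardy spaces in \cite{BLRS}. Sj\"ostrand and Vogel \cite{SV} introduced auxiliary weights to count the exponentially small singular values of $\bar\partial$ on a torus. Hitrik, Sj\"ostrand and Vogel \cite{HSV} optimized such weights on compact surfaces through a free boundary problem. We borrow this use of weights. The quadratic forms in those works are nonnegative. Ours is indefinite, and the harmonic measure selects its negative part. A link between the lowest Landau level and Hele-Shaw flow appears in \cite{ABWZ}.

For broken edges, Miranda \cite{Mi} proved the existence of a bound state when $a$ is fixed and $\alpha$ is close to $\pi$, by adapting \cite{BFKR}. Kachmar and Sundqvist \cite{KSu} recently proved that every convex Neumann sector has a bound state, and they suggest the magnetic step as a further problem.

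\begin{rem}
The following questions are not settled here.
\begin{itemize}
\item As in \cite{AHK}, the case $a=-1$ is excluded. Our proofs use the gap between the Landau levels of the two sides.
\item When $\Gamma$ meets $\partial\Om$, we obtain only the leading term.
\item Theorem~\ref{thm:corner} does not decide whether $\mathcal L_{a,\alpha}$ has a bound state for every pair $(a,\alpha)$.
\end{itemize}
\end{rem}

\subsubsection*{Heuristics of the proofs}
Take a state of the lowest Landau level in $\Om_2$. Its energy is lowered by the edge and raised by the Dirichlet boundary, roughly in proportion to its mass on each. It is therefore bound when it is larger on $\Gamma$ than on $\partial\Om$. Its binding energy exceeds $e^{-2\tau/h}$ when, in addition, it grows by at most $e^{\tau/h}$ away from $\Gamma$. The extremal profile under these constraints is $e^{U_\tau/h}$. Dividing by this profile moves the flux of $W_\tau$ to the boundary of $\Om_2$, and the part that lands on $\Gamma$ is $\Phi(\tau)$.

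The second term in \eqref{eq:three} arises because the edge attracts only tangential momenta larger than $\gamma_a\sqrt h$. The third arises because, at momenta of order one, the attraction of the edge is weaker by a factor $h$ than the repulsion of the boundary.

\subsubsection*{Outline of the paper}
Section~\ref{sec:fiber} treats the one-dimensional models, and Section~\ref{sec:weights} introduces the weights. The upper and lower bounds of Theorem~\ref{thm:general} are proved in Sections~\ref{sec:up} and~\ref{sec:low}. Section~\ref{sec:edge} reduces the problem for a closed edge to two quadratic forms on $\Gamma$ and estimates them. Theorem~\ref{thm:closed} and Corollary~\ref{cor} follow in Section~\ref{sec:count}, and Theorem~\ref{thm:corner} in Section~\ref{sec:corner}. Appendix~\ref{app} recalls the Frenet coordinates. We write $\|\cdot\|_G$ for the norm of $L^2(G)$.

\section{Fiber operators}\label{sec:fiber}

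\subsection{The strong side}
For $\beta\in[0,1)$ and $\xi\in\R$, define
\begin{equation}\label{eq:ell}
\ell_\beta(\xi)=\min_{u(0)=1}\int_0^\infty\Big(|u'+(\xi-t)u|^2-(1+\beta)|u|^2\Big)dt,
\end{equation}
where $u,u',tu\in L^2(\R_+)$. Integrating by parts, the integral equals
\[
\int_0^\infty\Big(|u'|^2+\big((t-\xi)^2-\beta\big)|u|^2\Big)dt-\xi|u(0)|^2 .
\]
Since $\beta<1$, this form is coercive on functions vanishing at $0$. The minimum is thus attained at the decaying solution of the Euler equation.

\begin{lemma}\label{lem:ell}
The function $\ell_\beta$ has exactly one zero $\gamma(\beta)$. It is positive, depends smoothly on $\beta$, and $\gamma(b)=\gamma_a$. For $\beta$ in a compact subset of $[0,1)$, there are constants $c,C>0$ and $\theta\in(0,1)$ such that
\begin{align}
\frac{\ell_\beta(\xi)}{\gamma(\beta)-\xi}&\geq\frac{c}{1+\max(\xi,0)^2}&&(\xi\neq\gamma(\beta)),\label{eq:ell1}\\
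\ell_\beta(\xi)&\geq-\min(C/\xi,\,2\theta\xi)&&(\xi\geq\gamma(\beta)).\label{eq:ell2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu=(1-\beta)/2$. The function
\[
F(x)=e^{-x^2/2}\int_0^\infty r^{\mu-1}e^{-r^2/4-xr}\,dr
\]
solves $-F''+(x^2-\beta)F=0$ and decays at $+\infty$. The minimizer is therefore $F(t-\xi)/F(-\xi)$, and
\[
\ell_\beta(\xi)=-\frac{F'(-\xi)}{F(-\xi)}-\xi
=\frac{\int_0^\infty r^{\mu}e^{-r^2/4+\xi r}dr}{\int_0^\infty r^{\mu-1}e^{-r^2/4+\xi r}dr}-2\xi .
\]
In particular $\ell_\beta(\xi)>-2\xi$. Laplace's method gives $\xi\ell_\beta(\xi)\to-(1+\beta)/2$ as $\xi\to+\infty$, locally uniformly in $\beta$. The equation for $F$ gives
\[
\ell_\beta'=-(1+\beta)-\ell_\beta(\ell_\beta+2\xi).
\]
Hence $\ell_\beta'<0$ at every zero, so the zero is unique, simple and positive. The bounds \eqref{eq:ell1} and \eqref{eq:ell2} follow from these facts by compactness.

Finally, $xF-F'=\ell_\beta(-x)F$ is a decaying solution of $-w''+x^2w=(2+\beta)w$. It vanishes at $-\gamma(\beta)$ and is positive to the right of that point. It is thus the Dirichlet ground state on $(-\gamma(\beta),\infty)$, which identifies $\gamma(b)$ with $\gamma_a$.
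\end{proof}

\subsection{The straight edge}
By a partial Fourier transform, $\beta_a$ is the infimum, over $\xi\in\R$ and normalized $u$, of
\[
q_\xi(u)=\int_\R|u'|^2dt+\int_{-\infty}^0(\xi+bt)^2|u|^2dt+\int_0^\infty(\xi-t)^2|u|^2dt .
\]
The next estimate is used only in Section~\ref{sec:corner}.

\begin{lemma}\label{lem:beta}
There are $c,C>0$ such that $\beta_a\geq b-Ce^{-c/b}$ for all small $b$.
\end{lemma}

\begin{proof}
Let $b\leq1/2$ and $X=\|u'+(\xi+bt)u\|_{\R_-}$. Integration by parts and \eqref{eq:ell} give
\[
q_\xi(u)-b\|u\|^2\geq X^2+\ell_b(\xi)|u(0)|^2 .
\]
We may assume $\xi\geq\gamma(b)$, and then $\xi\geq\gamma_1:=\min_{[0,1/2]}\gamma>0$. Fix $\eps\in(0,\gamma_1)$ with $\theta(1+\eps)\gamma_1\leq\gamma_1-\eps$. Let $\chi$ vanish for $t\leq-\eps/b$, equal $1$ for $t\geq1-\eps/b$, and be affine in between. On $[-\eps/b,0]$ we have $e^{\xi t+bt^2/2}\leq e^{-(\xi-\eps)|t|}$. Integrating $(\chi e^{\xi t+bt^2/2}u)'$ over $\R_-$, we find
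\[
|u(0)|\leq\frac{X}{\sqrt{2(\xi-\eps)}}+Ce^{-c/b}\|u\| .
\]
By \eqref{eq:ell2} and the choice of $\eps$, this yields $|\ell_b(\xi)||u(0)|^2\leq X^2+C'e^{-2c/b}\|u\|^2$.
\end{proof}

\section{Weights and the obstacle problem}\label{sec:weights}

\subsection{Changing the weight}
We identify $\R^2$ with $\mathbb C$. For a real Lipschitz function $\psi$ with bounded Laplacian, set $\mathbf A_\psi=(-\partial_2\psi,\partial_1\psi)$ and
\[
\Q_\psi(u)=\|(h\nabla-i\mathbf A_\psi)u\|^2,\qquad
\D_\psi=2h\,e^{-\psi/h}\partial_{\bar z}\,e^{\psi/h},\qquad
\D_\psi^*=-2h\,e^{\psi/h}\partial_{z}\,e^{-\psi/h}.
\]
For $u\in H^1_0$, integration by parts gives
\begin{equation}\label{eq:Pauli}
\Q_\psi(u)=\|\D_\psi u\|^2+h\int\Delta\psi\,|u|^2=\|\D_\psi^*u\|^2-h\int\Delta\psi\,|u|^2 .
\end{equation}
Multiplication by a weight changes the field, since
\begin{equation}\label{eq:conj}
\D_\psi(e^{U/h}v)=e^{U/h}\D_{\psi+U}v .
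\end{equation}

Complex conjugation reverses the sign of the field. From now on we therefore work with
\[
B=b\one_{\Om_2}-\one_{\Om_1},\qquad \varphi=\frac1{2\pi}\log|\cdot|*B,\qquad \mathbf A=\mathbf A_\varphi,\qquad \D=\D_\varphi .
\]
After a change of gauge, the quadratic form of $\mathcal P_h$ is $\Q_\varphi$. By \eqref{eq:Pauli}, $N_h(\tau)$ is the maximal dimension of a subspace of $H^1_0(\Om)$ on which
\begin{equation}\label{eq:E}
\E_\tau(u)=\|\D u\|^2_\Om-(1+b)h\|u\|^2_{\Om_1}+e^{-2\tau/h}\|u\|_\Om^2
\end{equation}
is negative definite. We call this dimension the \emph{index} of the form. The second identity in \eqref{eq:Pauli} also shows that
\begin{equation}\label{eq:gap}
\Q_\varphi(u)\geq h\|u\|^2\qquad(u\in H^1_0(\Om_1)).
\end{equation}

\subsection{Classical tools}
We use three known results.

\medskip\noindent\emph{The magnetic Weyl law} \cite{CdV,De}. Let $G$ be a bounded open set with Lipschitz boundary. Let $\psi$ be smooth and $V$ continuous near $\overline G$, with $B'=\Delta\psi\geq0$. Then the index $n_h$ of $\|\D_\psi v\|^2-h\int V|v|^2$ on $H^1_0(G)$ satisfies
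\begin{equation}\label{eq:Weyl}
\int_{G\cap\{V>0\}}B'\leq\liminf_{h\to0}2\pi h\,n_h\leq\limsup_{h\to0}2\pi h\,n_h\leq\int_{G\cap\{V\geq0\}}\Big(B'+\frac V2\Big).
\end{equation}
Indeed, the Weyl density is $B'\,\#\{j\geq0:2jB'<V\}$ for the lower bound and $B'\,\#\{j\geq0:2jB'\leq V\}$ for the upper bound. It is read as $\max(V,0)/2$ where $B'=0$.

\medskip\noindent\emph{The diamagnetic bound.} On any bounded open set $G$, a Dirichlet magnetic Laplacian has heat trace at most $|G|/(4\pi h^2t)$ at time $t$. Hence, for $E>0$,
\begin{equation}\label{eq:crude}
\text{it has at most }\ \frac{eE|G|}{4\pi h}\ \text{ eigenvalues below }Eh .
\end{equation}

\medskip\noindent\emph{H\"ormander's estimates} \cite[Section~4.4]{Ho}. Let $G$ be a bounded open set and $\psi$ subharmonic in $G$. For $g\in L^2(G)$, the equation $\D_\psi w=g$ has a solution, linear in $g$, with
\begin{equation}\label{eq:Hor1}
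\|w\|_G\leq C_G\,h^{-1}\|g\|_G,
\end{equation}
where $C_G$ does not depend on $\psi$ or $h$. If $\psi$ is smooth and $\Delta\psi\geq c>0$, then
\begin{equation}\label{eq:Hor2}
\|w\|_G^2\leq(2ch)^{-1}\|g\|_G^2 .
\end{equation}

\subsection{The obstacle problem}
We recall some standard facts on \eqref{eq:obstacle}, see \cite{KS}. The minimizer $U_\tau$ is continuous on $\overline{\Om_2}$, positive in $\Om_2$, and satisfies
\[
-\Delta U_\tau=b\one_{W_\tau}\quad\text{in }\Om_2 .
\]
It is the largest $U\in H^1_0(\Om_2)$ with $-\Delta U\leq b$ and $U\leq\tau$. Consequently, $U_\tau$ is nondecreasing and concave in $\tau$. We write $K_\tau=\Om_2\setminus W_\tau$ for the compact coincidence set.

Extend $U_\tau$ by zero. Then, in $\R^2$,
\begin{equation}\label{eq:balayage}
\Delta U_\tau=-b\one_{W_\tau}+\mu_\tau,
\end{equation}
where $\mu_\tau\geq0$ is the balayage of $b\one_{W_\tau}dx$ onto $\partial\Om_2$. In other words, $\mu_\tau(S)$ is $b$ times the integral over $W_\tau$ of the harmonic measure of $S$. Thus $\mu_\tau$ has no atoms, and
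\begin{equation}\label{eq:mass}
\mu_\tau(\overline\Gamma)=\Phi(\tau).
\end{equation}
On the smooth part of $\Gamma$ we have $\mu_\tau=m_\tau\,ds$, where $m_\tau=|\nabla U_\tau|$ is smooth, and positive by Hopf's lemma.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is concave and nondecreasing, and $\Phi(0^+)=0$. It equals $\Phi(\infty)$ exactly when $\tau\geq\tau_*$. In particular, it is continuous, and bi-Lipschitz on compact subsets of $(0,\tau_*)$.
\end{lemma}

\begin{proof}
The positive harmonic function $\omega$ is an increasing limit of Green potentials of positive measures $\sigma_j$. Hence
\[
\Phi(\tau)=\int\omega\,(-\Delta U_\tau)\,dx=\lim_j\int U_\tau\,d\sigma_j
\]
is concave and nondecreasing. As $\tau\to0$, $U_\tau\to0$ uniformly. Then $\one_{W_\tau}\to0$ in the sense of distributions, and so $\Phi(\tau)\to0$. Finally, $\Phi(\tau)=\Phi(\infty)$ if and only if $|K_\tau|=0$, that is, if and only if $U_\tau=U_\infty$.
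\end{proof}

\section{Upper bound}\label{sec:up}

\begin{proposition}\label{prop:up}
For $\tau\in(0,\infty]$, we have $\limsup_{h\to0}2\pi hN_h(\tau)\leq\Phi(\tau)$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and put $\sigma=\tau+3\eps$. Let $K^r$ be the $r$-neighborhood of $K_\sigma$. These sets are empty if $\tau=\infty$.

\medskip
{\it Step 1.} We construct $r>0$ and $U\in C_c^\infty(\R^2)$ such that
\begin{gather}
U\geq0,\qquad U=0\ \text{near }\overline{\Om_1},\qquad U\geq\tau\ \text{on }K^{2r}\subset\Om_2,\label{eq:U1}\\
B':=b+\Delta U\geq0,\qquad\int_{\Om_2\setminus K^r}B'\leq\Phi(\sigma)+3\eps.\label{eq:U2}
\end{gather}
The idea is to push the part of $\mu_\sigma$ carried by $\partial\Om$ out of $\Om$.

By \eqref{eq:balayage} and \eqref{eq:mass}, there is $\chi\in C_c^\infty(\R^2;[0,1])$, equal to $1$ near $\overline\Gamma$, with
\[
\langle b+\Delta U_\sigma,\chi\rangle\leq\Phi(\sigma)+\eps .
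\]
For $\delta>0$, let $G_\delta=\{\dist(\cdot,\Om_2)<\delta\}\setminus\overline{\Om_1}$. Let $V_\delta\in H^1_0(G_\delta)$ solve $-\Delta V_\delta=b\one_{W_\sigma}$, and extend it by zero. The maximum principle gives $V_\delta\geq U_\sigma$. Moreover, $V_\delta$ is continuous and positive near $\overline{\Om_2}\setminus\overline\Gamma$. It tends to $0$ at $\partial\Om_1$, because $\Om_1$ is Lipschitz.

As $\delta\to0$, any weak $H^1$ limit of $V_\delta$ vanishes outside $\overline{\Om_2}$. Such a limit belongs to $H^1_0(\Om_2)$ and solves the same equation, so it equals $U_\sigma$. Thus $V_\delta\to U_\sigma$ in $L^2$.

Let $\varrho_r$ be a standard mollifier supported in the disc of radius $r$, and put
\[
U=(V_\delta-\eps')_+*\varrho_r .
\]
We choose successively $\delta$, $\eps'<\eps$ and $r$ small. Then \eqref{eq:U1} holds. Kato's inequality gives $\Delta(V_\delta-\eps')_+\geq-b$, so $B'\geq0$. Since $U$ is close to $U_\sigma$ in $L^2$, we have $\int\chi B'\leq\Phi(\sigma)+2\eps$.

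Near the closure of $\Om_2\cap\{\chi<1\}$ we have $V_\delta>\eps'$, by the choice of $\eps'$. On this set, $B'=b-b\one_{W_\sigma}*\varrho_r$. This function is at most $b$, and it vanishes except on $K^r$ and within distance $r$ of $\partial\Om_2$. This proves \eqref{eq:U2}.

\medskip
{\it Step 2.} Write $u=e^{U/h}v$ and $\psi=\varphi+U$. By \eqref{eq:conj}, \eqref{eq:E} and \eqref{eq:U1},
\[
\E_\tau(u)\geq\E'(v):=\|\D_\psi v\|^2-(1+b)h\|v\|^2_{\Om_1}+\|v\|^2_{K^{2r}} .
\]
By \eqref{eq:Pauli}, we also have
\[
\E'(v)=\Q_\psi(v)-bh\|v\|_{\Om_1}^2-h\int_{\Om_2}B'|v|^2+\|v\|^2_{K^{2r}} .
\]
Take a smooth partition $\chi_0^2+\chi_1^2+\chi_2^2=1$. Here $\chi_1$ and $\chi_2$ have compact support in $\Om_1$ and $\Om_2$, and $\chi_0$ is supported, within $\Om$, in a neighborhood $T$ of $\partial\Om_1\cup\partial\Om_2$. The IMS formula gives
\[
\E'(v)\geq\sum_{j=0}^2\big(\E'(\chi_jv)-C_Th^2\|\chi_jv\|^2\big).
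\]
The index of $\E'$ is at most the sum of the indices of the three forms on the right. We estimate these for small $h$.

The term $j=1$ is nonnegative, by \eqref{eq:gap} and $b<1$. The term $j=0$ has index at most $C|T|/h$ by \eqref{eq:crude}, where $C$ depends only on $\sup B'$. For $j=2$, take $\eta\in(0,1)$ and a continuous function $\chi_K$ with $\one_{K^r}\leq\chi_K\leq\one_{K^{2r}}$. This term is bounded below by
\[
\|\D_\psi(\chi_2v)\|^2-h\int(\eta-\chi_K)|\chi_2v|^2 ,
\]
to which \eqref{eq:Weyl} applies. Altogether,
\[
\limsup_{h\to0}2\pi hN_h(\tau)\leq\Phi(\tau+3\eps)+3\eps+\eta|\Om|+2\pi C|T| .
\]
We let $|T|$, $\eta$ and then $\eps$ tend to $0$, and use the continuity of $\Phi$.
\end{proof}

\section{Lower bound}\label{sec:low}

\begin{proposition}\label{prop:low}
For $\tau\in(0,\infty]$, we have $\liminf_{h\to0}2\pi hN_h(\tau)\geq\Phi(\tau)$.
\end{proposition}

\begin{proof}
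By monotonicity and Lemma~\ref{lem:Phi}, we may assume $\tau<\infty$. Fix $\sigma\in(0,\tau)$. Let $\Gamma''\Subset\Gamma'$ be finite unions of open arcs with disjoint closures, compactly contained in the smooth part of $\Gamma$. Near $\Gamma'$ we use the coordinates $(s,t)$ of Appendix~\ref{app}, in which $t>0$ corresponds to $\Om_1$.

\medskip
{\it Step 1.} We extend the weight a short distance into $\Om_1$. Let $\theta\in C_c^\infty(\Gamma';[0,1])$ equal $1$ on $\Gamma''$. Let $H$ be the harmonic function in $\Om_2$ equal to $\theta$ on $\Gamma'$ and to $0$ on the rest of the boundary. For $\eta>0$ small, and then $\eps>0$ small, set
\[
G=\Om_2\cup\{s\in\Gamma',\ 0\leq t<\eta/2\},\qquad
U^0=\begin{cases}U_\sigma+\eps H&\text{in }\Om_2,\\ \eps\theta(s)-\eta t+t^2&\text{in }G\setminus\Om_2 .\end{cases}
\]
The function $U^0$ is continuous on $\overline G$. It satisfies $U^0\leq\sigma+\eps$ in $G$, and $U^0\leq0$ on $\partial G$ if $\eps<\eta^2/4$.

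The measure $B+\Delta U^0$ is nonnegative in $G$. Indeed, it equals $b\one_{K_\sigma}$ in $\Om_2$, and $1+\OO(\eta)+\OO(\eps)$ in $G\cap\Om_1$. On $\Gamma'$ it has the smooth density
\[
\rho=m_\sigma-\eta+\OO(\eps)\geq m_\sigma-2\eta>0 .
\]

We now regularize this measure. We replace $\rho(s)\,ds$ by $\rho(s)\varrho(t)\,ds\,dt$, where $\varrho$ is a smooth probability density supported in $(r,2r)$. We approximate the bounded part in $L^2(G)$ by a smooth function with a positive lower bound. The result is a function $B'\in C^\infty(G)$ with $B'\geq c>0$.

The logarithmic potential of $B'\one_G-(B+\Delta U^0)|_G$ can be made uniformly small. For the bounded part this follows from the Cauchy--Schwarz inequality. For the singular part it holds because the measures converge weakly as $r\to0$ and give mass $\OO(\delta)$ to discs of radius $\delta$, uniformly in $r$.

Adding this potential to $U^0$, we obtain a continuous function $U$ on $\overline G$ with $|U-U^0|\leq\eps/8$. The function $\psi=\varphi+U$ satisfies $\Delta\psi=B'$ in $G$. Put $O=\{s\in\Gamma'',\ r<t<2r\}\subset\Om_1$. For $\eps$ and $r$ small,
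\begin{equation}\label{eq:Ulow}
U\leq\tau\ \text{in }G,\qquad U\geq\frac{3\eps}4\ \text{in }O,\qquad\int_OB'\geq\int_{\Gamma''}(m_\sigma-2\eta)\,ds .
\end{equation}
We can also choose $\chi\in C_c^\infty(G;[0,1])$, equal to $1$ on $O$, such that $U\leq\eps/4$ on $\supp\nabla\chi$.

\medskip
{\it Step 2.} Apply \eqref{eq:Weyl} on $O$ with $V=c/8$. We get a space $\mathcal V\subset H^1_0(O)$ on which $\|\D_\psi v\|^2\leq\frac c8h\|v\|^2$, and whose dimension is at least $(2\pi h)^{-1}(\int_OB'-o(1))$. For $v\in\mathcal V$, \eqref{eq:Hor2} provides $w$ with $\D_\psi w=\D_\psi v$ in $G$ and $\|w\|_G\leq\frac14\|v\|$. Define
\[
u=\chi e^{U/h}(v-w)\in H^1_0(\Om).
\]
By \eqref{eq:conj}, $\D u=2h(\partial_{\bar z}\chi)e^{U/h}(v-w)$. Using \eqref{eq:E}, \eqref{eq:Ulow} and $\|v-w\|_O\geq\frac34\|v\|$, we obtain
\[
\E_\tau(u)\leq\Big(Ch^2e^{\eps/2h}-\frac{9}{16}\,h\,e^{3\eps/2h}+2\Big)\|v\|^2 .
\]
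This is negative for $v\neq0$ and $h$ small. Therefore
\[
\liminf_{h\to0}2\pi hN_h(\tau)\geq\int_{\Gamma''}(m_\sigma-2\eta)\,ds .
\]
Let $\eta\to0$, let $\Gamma''$ exhaust the smooth part of $\Gamma$, and let $\sigma\to\tau$. We conclude by \eqref{eq:mass} and Lemma~\ref{lem:Phi}.
\end{proof}

Propositions~\ref{prop:up} and~\ref{prop:low} prove Theorem~\ref{thm:general}.

\section{Reduction to the magnetic edge}\label{sec:edge}

In this section and the next, Assumption~\ref{ass} holds and $\tau\in[\tau_0,\infty]$. Constants do not depend on $h$ or $\tau$, and $h$ is small. For functions on $\Gamma$, $\|\cdot\|$ is the norm of $L^2(\Gamma,ds)$.

For $f\in H^{1/2}(\Gamma)$, define
\begin{align*}
L(f)&=\min\Big(\|\D u\|^2_{\Om_1}-(1+b)h\|u\|_{\Om_1}^2+e^{-2\tau/h}\|u\|^2_{\Om_1}\Big),\\
M(f)&=\min\Big(\|\D u\|^2_{\Om_2}+e^{-2\tau/h}\|u\|^2_{\Om_2}\Big).
\end{align*}
The minima are over $H^1$ functions equal to $f$ on $\Gamma$ and to $0$ on $\partial\Om$. For fixed $h$, the two forms are coercive on $H^1_0(\Om_1)$ and $H^1_0(\Om_2)$ respectively. For the first this follows from \eqref{eq:gap}, and for the second from $\|\partial_{\bar z}F\|=\frac12\|\nabla F\|$ on $H^1_0$. The minimizers thus exist, depend linearly on $f$, and are $\E_\tau$-orthogonal to the functions vanishing on $\Gamma$. Consequently,
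\begin{equation}\label{eq:reduction}
N_h(\tau)\ \text{is the index of }L+M\text{ on }H^{1/2}(\Gamma).
\end{equation}

\subsection{The strong side}
Let $\p=ih\partial_s+\mathbf A\cdot T$ be the tangential momentum on $\Gamma$ (see Appendix~\ref{app}). Its eigenvalues $p_j$ form a progression of step $2\pi h/|\Gamma|$, and its normalized eigenfunctions $e_j$ have constant modulus. For $f=\sum f_je_j$ and $\beta\in[0,1)$, put
\[
L^0_\beta(f)=h^{3/2}\sum_j\ell_\beta(p_j/\sqrt h)\,|f_j|^2 .
\]
Let $\D_0=h\partial_t+\p-t$, and let $\|\cdot\|_0$ be the norm of $L^2(\Gamma\times\R_+,ds\,dt)$. By \eqref{eq:ell} and scaling, $L^0_\beta(f)$ is the minimum of
\[
\|\D_0u\|_0^2-(1+\beta)h\|u\|_0^2
\]
over functions with trace $f$ at $t=0$.

\begin{proposition}\label{prop:L}
There is $C_0>0$ such that, with $\beta_\pm=b\pm C_0\sqrt h$,
\[
(1-\sqrt h)\,L^0_{\beta_+}(f)\leq L(f)\leq(1+\sqrt h)\,L^0_{\beta_-}(f).
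\]
\end{proposition}

\begin{proof}
{\it Step 1.} Let $u$ be the minimizer for $L(f)$. It solves $-(h\nabla-i\mathbf A)^2u=\beta hu$ in $\Om_1$, where $\beta=b-h^{-1}e^{-2\tau/h}$. Let $d=\dist(\cdot,\Gamma)$. For $j\in\{1,2\}$ we have $d^ju\in H^1_0(\Om_1)$, and
\[
\Q_\varphi(d^ju)-\beta h\|d^ju\|^2=j^2h^2\|d^{j-1}u\|^2 .
\]
Together with \eqref{eq:gap}, this gives
\begin{equation}\label{eq:moments}
\|du\|\leq C\sqrt h\,\|u\|,\qquad\|d^2u\|+\|d\,(h\nabla-i\mathbf A)u\|\leq Ch\|u\| .
\end{equation}
The same argument applies to the minimizer for $L^0_\beta(f)$, with $d=t$ and with $(h\partial_t,\p-t)$ as magnetic gradient. The constant is uniform for $\beta\leq(1+b)/2$.

\medskip
{\it Step 2.} Let $\chi(t)$ be a cut-off equal to $1$ near $0$ and supported in the Frenet neighborhood. By \eqref{eq:Frenet} and \eqref{eq:moments},
\[
(1+kt)^{1/2}\chi\,\overline\nu\,\D u=\D_0(\chi u)+\mathcal R,\qquad\|\mathcal R\|_0\leq Ch\|u\|,
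\]
and $\big|\|u\|^2-\|\chi u\|_0^2\big|\leq C\sqrt h\|u\|^2$. By Cauchy's inequality,
\[
\|\D u\|^2\geq(1-\sqrt h)\|\D_0(\chi u)\|_0^2-h^{-1/2}\|\mathcal R\|_0^2 .
\]
For $C_0$ large, we deduce
\[
L(f)\geq(1-\sqrt h)\Big(\|\D_0(\chi u)\|_0^2-(1+\beta_+)h\|\chi u\|_0^2\Big)\geq(1-\sqrt h)L^0_{\beta_+}(f).
\]

\medskip
{\it Step 3.} Let $u_0$ be the minimizer for $L^0_{\beta_-}(f)$, and take $\chi u_0$ as a trial function in $\Om_1$. The same estimates give
\[
\|\D(\chi u_0)\|^2\leq(1+\sqrt h)\|\D_0u_0\|_0^2+Ch^{3/2}\|u_0\|_0^2,\qquad\|\chi u_0\|^2\geq(1-C\sqrt h)\|u_0\|_0^2,
\]
with $C$ independent of $C_0$. The upper bound follows for $C_0$ large.
\end{proof}

\subsection{The weak side}
Let $\zeta$ be a conformal map from $\Om_2$ onto the unit disc or onto an annulus $\{R<|\zeta|<1\}$, sending $\Gamma$ to the unit circle. It is smooth up to the boundary. On $\Gamma$ we write $\zeta=e^{i\vartheta(s)}$, with $\vartheta'=|\zeta'|>0$. In the annular case,
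\begin{equation}\label{eq:cap}
\Capa=\frac{2\pi}{\log(1/R)} .
\end{equation}

Write $U=U_\tau$, $K=K_\tau$, $m=m_\tau$ and $\psi=\varphi+U$, so that $\Delta\psi=b\one_K$ in $\Om_2$. Since $U_{\tau_0}\leq U\leq U_\infty$, Hopf's lemma gives
\begin{equation}\label{eq:Hopf}
c\dist(\cdot,\partial\Om_2)\leq U\leq C\dist(\cdot,\partial\Om_2).
\end{equation}
Fix a collar $\mathcal C=\{r_0<|\zeta|<1\}$ on which $U_\infty\leq\tau_0/2$. By elliptic regularity, $\nabla\psi$ is bounded and $m$ is bounded in $C^\infty(\Gamma)$, uniformly in $\tau$.

In $\mathcal C$ the function $\psi$ is harmonic, so $\psi=\Re\Theta+c_\tau\log|\zeta|$ with $\Theta$ holomorphic and $c_\tau\in\R$. For $n\in\Z-c_\tau/h$, define
\[
E_n=e^{(\Theta-\psi)/h}\zeta^{\,n+c_\tau/h},\qquad E_n^*=\overline{\Big(\frac{\zeta'}{\zeta E_n}\Big)} .
\]
Then
\[
\D_\psi E_n=0,\qquad\D_\psi^*E_n^*=0,\qquad|E_n|=|\zeta|^n .
\]
On every circle $|\zeta|=r$, the $E_n$ are orthogonal with respect to the angular measure. If $\tau=\infty$, these formulas hold in $\Om_2\setminus\{\zeta=0\}$, and $c_\tau=0$ in the disc case.

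The function $e^{U/h}E_n$ is annihilated by $\D$ and has modulus one on $\Gamma$. Hence \eqref{eq:momentum} gives
\begin{equation}\label{eq:pE}
\p E_n=(m-hn\vartheta')E_n\qquad\text{on }\Gamma .
\end{equation}
Every $f\in L^2(\Gamma)$ has an expansion $f=\sum c_nE_n$, and $\sum|c_n|^2$ is comparable to $\|f\|^2$. We let $P_{\leq x}f=\sum_{n\leq x}c_nE_n$, and we use similar notation for the other inequalities.

\begin{proposition}\label{prop:M}
For each $\Lambda\geq1$ there are real numbers $n_-$ and $n_+\geq0$, of size $\OO(\log\frac1h)$, such that for $f\in H^{1/2}(\Gamma)$,
\begin{align}
M(f)&\leq\Lambda^{-1}h^2\|f\|^2\qquad\text{if }P_{<n_+}f=0,\label{eq:M1}\\
M(f)&\geq\Lambda h^2\|P_{\leq n_-}f\|^2-h^3\|f\|^2.\label{eq:M2}
\end{align}
When $\tau=\infty$, one can take $n_\pm=\frac{\Capa}{4\pi}\log\frac1h+\OO(1)$.
\end{proposition}

\begin{proof}
Let $u$ be admissible for $M(f)$, and put $v=e^{-U/h}u$. We will use Green's formula
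\begin{equation}\label{eq:Green}
\langle\D_\psi v,g\rangle-\langle v,\D_\psi^*g\rangle=h\int_\Gamma\nu f\,\overline g\,ds .
\end{equation}
On $\Gamma$ we have $\nu\zeta'/\zeta=\vartheta'$. The right side therefore equals $2\pi hc_n$ when $g=E_n^*$ on $\Gamma$. Below, sums involving the $E_n^*$ are first taken finite, and one then passes to the limit.

\medskip
{\it Step 1: $\tau=\infty$.} In the annular case, let $n_+\geq0$ and $f=\sum_{n\geq n_+}c_nE_n$. Multiply $e^{U/h}\sum c_nE_n$ by a cut-off that vanishes on $\partial\Om$, equals $1$ for $|\zeta|\geq R+h$, and has gradient $\OO(h^{-1})$. In the transition layer $U=\OO(h)$, so
\[
M(f)\leq Ch\,(R+h)^{2n_+}\|f\|^2 .
\]
This gives \eqref{eq:M1} when $R^{2n_+}$ is a small constant times $h$.

For general $f$, take $g=\sum_{n\leq n_-}c_nE_n^*$. Integrating over the circles $|\zeta|=r$ and using \eqref{eq:Hopf}, we find
\[
\|e^{-U/h}g\|^2\leq Ch\max(1,R^{-2n_-})\sum_{n\leq n_-}|c_n|^2 .
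\]
By \eqref{eq:conj}, $|\langle\D_\psi v,g\rangle|\leq\|\D u\|\,\|e^{-U/h}g\|$. Thus \eqref{eq:Green} yields
\[
M(f)\geq ch\min(1,R^{2n_-})\|P_{\leq n_-}f\|^2 .
\]
This gives \eqref{eq:M2} when $R^{2n_-}$ is a large constant times $h$. By \eqref{eq:cap}, the numbers $n_\pm$ have the stated form.

In the disc case, $E_n$ is regular for $n\geq0$ and $E_n^*$ is regular for $n\leq-1$. We take $n_+=0$ and $n_-=-1$. Then $M(f)=0$ in \eqref{eq:M1}, and the preceding argument gives $M(f)\geq ch\|P_{\leq-1}f\|^2$.

\medskip
{\it Step 2: proof of \eqref{eq:M1} for $\tau<\infty$.} Fix $r_1\in(r_0,1)$ and a cut-off $\chi$, supported in $\mathcal C\cup\Gamma$ and equal to $1$ for $|\zeta|\geq r_1$. Choose $n_\pm=\pm C_1\log\frac1h$, with $C_1$ so large that $r_1^{|n_\pm|}\leq h^7$.

Let $v_0=\chi\sum_{n\geq n_+}c_nE_n$. Then $\|v_0\|\leq C\|f\|$ and $\|\D_\psi v_0\|\leq Ch^8\|f\|$. By \eqref{eq:Hor1}, there is $w$ with $\D_\psi w=\D_\psi v_0$ in $\Om_2$ and $\|w\|\leq Ch^7\|f\|$. Let $\chi_h$ vanish near $\partial\Om_2$, equal $1$ at distance at least $h$ from it, and have gradient $\OO(h^{-1})$.

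The function $u=e^{U/h}(v_0-\chi_hw)$ is admissible, and
\[
\D u=-2h(\partial_{\bar z}\chi_h)e^{U/h}w .
\]
By \eqref{eq:Hopf}, $\|\D u\|\leq C\|w\|$. Since $U\leq\tau$ in $\Om_2$ and $U\leq\tau_0/2$ in $\mathcal C$,
\[
e^{-\tau/h}\|u\|\leq e^{-\tau_0/2h}\|v_0\|+\|w\| .
\]
This proves \eqref{eq:M1}.

\medskip
{\it Step 3: proof of \eqref{eq:M2} for $\tau<\infty$.} Let $u$ be the minimizer and put $X=M(f)^{1/2}$. Since $U\geq0$, and $U=\tau$ on $K$,
\[
\|\D_\psi v\|^2+\|v\|_K^2\leq X^2 .
\]
We first bound $\|v\|$. By \eqref{eq:Pauli} and the diamagnetic inequality, for $\phi\in H^1_0(\Om_2)$,
\[
\|\D_\psi\phi\|^2+\|\phi\|_K^2\geq\Q_\psi(\phi)\geq ch^2\|\phi\|^2 .
\]
Hence the Dirichlet problem $(\D_\psi^*\D_\psi+\one_K)\phi=v$ has a solution with $\|\phi\|\leq Ch^{-2}\|v\|$. The potential $\mathbf A_\psi$ is bounded and divergence free, so elliptic regularity gives $\|\phi\|_{H^2}\leq Ch^{-4}\|v\|$. Taking $g=\D_\psi\phi$ in \eqref{eq:Green}, we get
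\[
\|v\|^2=\langle\D_\psi v,\D_\psi\phi\rangle+\langle v,\one_K\phi\rangle-h\int_\Gamma\nu f\,\overline{\D_\psi\phi}\,ds .
\]
It follows that $\|v\|\leq Ch^{-4}(X+\|f\|)$.

Now take $g=\chi\sum_{n\leq n_-}c_nE_n^*$, and put $Y^2=\sum_{n\leq n_-}|c_n|^2$. We have $\|e^{-U/h}g\|\leq C\sqrt h\,Y$ and $\|\D_\psi^*g\|\leq Ch^8Y$. Therefore \eqref{eq:Green} gives
\[
2\pi hY\leq C\sqrt h\,X+Ch^4(X+\|f\|).
\]
Thus $X^2\geq chY^2-Ch^7\|f\|^2$, which implies \eqref{eq:M2}.
\end{proof}

\section{Counting on a closed edge}\label{sec:count}

The form $L$ is controlled in the basis $(e_j)$, and the form $M$ in the basis $(E_n)$. We now compare the two bases. Let $\Pi_{<\kappa}$, $\Pi_{\geq\kappa}$, and so on, be the spectral projections of $\p$. Put
\[
p_*=\tfrac12\min_\Gamma m_{\tau_0},\qquad p^*=2\max_\Gamma m_\infty .
\]

\begin{lemma}\label{lem:bases}
Let $n_\pm$ be as in Proposition~\ref{prop:M}.
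\begin{enumerate}
\item The operators $\Pi_{<p_*}P_{\leq n_-}$, $P_{\leq n_-}\Pi_{<p_*}$ and $\Pi_{>p^*}P_{\geq n_+}$ have norm $\OO(h^\infty)$. The range of the last one consists of smooth functions.
\item For $x,\kappa\in\R$, the operator $\Pi_{<\kappa}:\operatorname{Ran}P_{\geq x}\to\operatorname{Ran}\Pi_{<\kappa}$ is Fredholm, with Fredholm index
\[
I(x,\kappa)=\frac{\Phi(\tau)-\kappa|\Gamma|}{2\pi h}-x+\OO(1).
\]
The operator $P_{\geq x}:\operatorname{Ran}\Pi_{<\kappa}\to\operatorname{Ran}P_{\geq x}$ has the opposite Fredholm index.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:pE},
\begin{equation}\label{eq:phase}
ih\partial_s(E_n\overline{e_j})=(m-hn\vartheta'-p_j)\,E_n\overline{e_j} .
\end{equation}
Suppose that $n\leq n_-$ and $p_j<p_*$, or that $n\geq n_+$ and $p_j>p^*$. The factor in parentheses then has modulus at least $c(1+h|n|+|p_j|)$, and its derivatives are $\OO(1+h|n|)$. Repeated integration by parts bounds the integral of $E_n\overline{e_j}$, against $ds$ or $d\vartheta$, by
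\[
C_Nh^N(1+h|n|+|p_j|)^{-N}\qquad\text{for every }N.
\]
Summing the squares proves (1).

For (2), let $n$ be the least index with $n\geq x$, and let $p_j$ be the largest eigenvalue below $\kappa$. The two ranges are $E_nH^2_\vartheta$ and $e_jH^2_s$. Here $H^2_\vartheta$ and $H^2_s$ are the spaces of functions with nonnegative Fourier frequencies in the parameters $\vartheta$ and $2\pi s/|\Gamma|$.

The corresponding Szeg\H o projections differ by an operator with smooth kernel. This kernel varies continuously when one parameter is deformed linearly into the other. The first operator in (2) therefore has the same Fredholm index as the Toeplitz operator with symbol $E_n\overline{e_j}$. That index is minus the winding number of the symbol \cite{BS}. By \eqref{eq:phase} and \eqref{eq:mass}, it equals
\[
\frac1{2\pi h}\int_\Gamma(m-hn\vartheta'-p_j)\,ds=\frac{\Phi(\tau)-p_j|\Gamma|}{2\pi h}-n .
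\]
The second operator corresponds to the conjugate symbol.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Set
\[
\kappa_+=\gamma(\beta_-)\sqrt h+h,\qquad\kappa_-=\gamma(\beta_+)\sqrt h-h .
\]
By Lemma~\ref{lem:ell}, $\kappa_\pm=\gamma_a\sqrt h+\OO(h)$. The same lemma provides $c_1,C_1>0$ such that
\begin{equation}\label{eq:sym1}
h^{3/2}\ell_{\beta_-}(p/\sqrt h)\leq\begin{cases}-c_1h^2&\text{if }\kappa_+\leq p\leq p^*,\\ 0&\text{if }p>p^*,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:sym2}
h^{3/2}\ell_{\beta_+}(p/\sqrt h)\geq\begin{cases}c_1h^2&\text{if }p<\kappa_-,\\ -C_1h^{3/2}&\text{if }\kappa_-\leq p<p_*,\\ -C_1h^2&\text{if }p\geq p_* .\end{cases}
\end{equation}
We apply Proposition~\ref{prop:M} with a fixed $\Lambda>\max(1,4/c_1,8C_1)$.

\medskip
{\it Step 1: lower bound.} Let
\[
\mathcal Y=\operatorname{Ran}P_{\geq n_+}\cap\operatorname{Ran}\Pi_{\geq\kappa_+} .
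\]
This is the kernel of the first operator in Lemma~\ref{lem:bases}(2), so $\dim\mathcal Y\geq I(n_+,\kappa_+)$. By Lemma~\ref{lem:bases}(1), every $f\in\mathcal Y$ is smooth and satisfies $\|\Pi_{>p^*}f\|^2\leq\frac12\|f\|^2$. Proposition~\ref{prop:L}, \eqref{eq:sym1} and \eqref{eq:M1} give
\[
L(f)+M(f)\leq\Big(-\frac{c_1}2+\frac1\Lambda\Big)h^2\|f\|^2 .
\]
By \eqref{eq:reduction}, $N_h(\tau)\geq I(n_+,\kappa_+)$.

\medskip
{\it Step 2: upper bound.} Let
\[
\mathcal X=\operatorname{Ran}\Pi_{<\kappa_-}+\operatorname{Ran}P_{\leq n_-} .
\]
By Lemma~\ref{lem:bases}(1), $P_{>n_-}$ is injective on $\operatorname{Ran}\Pi_{<\kappa_-}$. By Lemma~\ref{lem:bases}(2), its image has codimension $I(n_-,\kappa_-)+\OO(1)$ in $\operatorname{Ran}P_{>n_-}$. This is also the codimension of $\mathcal X$ in $L^2(\Gamma)$.

Let $f=f_1+f_2\in\mathcal X\cap H^{1/2}(\Gamma)$, with $f_1$ and $f_2$ in the two ranges respectively. By Lemma~\ref{lem:bases}(1),
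\[
\|\Pi_{<p_*}f_2\|\leq h^2\|f_2\|,\qquad\|P_{\leq n_-}f_1\|\leq h^2\|f_1\| .
\]
Hence Proposition~\ref{prop:L}, \eqref{eq:sym2} and \eqref{eq:M2} give
\begin{align*}
L(f)&\geq\frac{c_1}4h^2\|f_1\|^2-2C_1h^2\|f_2\|^2,\\
M(f)&\geq\frac\Lambda2h^2\|f_2\|^2-3h^3\big(\|f_1\|^2+\|f_2\|^2\big).
\end{align*}
The sum is nonnegative. By \eqref{eq:reduction}, $N_h(\tau)\leq I(n_-,\kappa_-)+\OO(1)$.

\medskip
{\it Step 3.} By Lemma~\ref{lem:bases}(2),
\[
I(n_\pm,\kappa_\pm)=\frac{\Phi(\tau)}{2\pi h}-\frac{\gamma_a|\Gamma|}{2\pi\sqrt h}-n_\pm+\OO(1).
\]
Inserting the values of $n_\pm$ from Proposition~\ref{prop:M}, we obtain \eqref{eq:three} and \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $N_h(\tau_-)<n\leq N_h(\tau_+)$, then
\[
e^{-2\tau_+/h}<bh-\lambda_n(h)\leq e^{-2\tau_-/h} .
\]
For the first assertion, we may assume that $2\pi hn$ converges to some $x$. We then take $\tau_\pm=\Phi^{-1}(x)\pm\eps$ and use Theorem~\ref{thm:general}. For the second, we take
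\[
\tau_\pm=\Phi^{-1}\Big(2\pi hn+\gamma_a|\Gamma|\sqrt h\pm Ch\log\frac1h\Big)
\]
with $C$ large, and use \eqref{eq:two}. By Lemma~\ref{lem:Phi}, $\tau_+-\tau_-=\OO(h\log\frac1h)$.
\end{proof}

\section{Broken edges}\label{sec:corner}

The weak side of a convex corner has an opening larger than $\pi$. It therefore carries holomorphic functions that are small near the edge far from the vertex and grow more slowly than any exponential. They give binding energies much larger than $b-\beta_a$.

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Here $h=1$. As before, we reverse the sign of the field. Fix $\sigma\in\big(\frac{\pi}{2\pi-\alpha},1\big)$ and a real number $z_0>3^{1/\sigma}$. We place the sector at
\[
\Sigma=\{z:\ |\arg(z_0-z)|<\alpha/2\},
\]
and we introduce the simply connected domain
\[
G=\{z:\ |\arg z|<\pi/(2\sigma),\ \Re z^\sigma>1\}.
\]
Since $\pi/(2\sigma)<\pi-\alpha/2$, the set $G\cap\Sigma$ is bounded. It contains the nonempty open set $O=G\cap\Sigma\cap\{\Re z^\sigma>3\}$.

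On $G$ we may use the gauge associated with
\[
\varphi=\frac b4|z|^2-\frac{1+b}{2\pi}\log|\cdot|*\one_{G\cap\Sigma},
\]
because $\Delta\varphi=b-(1+b)\one_\Sigma$ there. For some integer $q$ and all $b\in(0,1)$,
\[
e^{-\varphi}\leq C|z|^qe^{-b|z|^2/4}\ \text{in }G,\qquad e^{-\varphi}\geq c>0\ \text{in }O .
\]
Let $\chi$ be smooth, with values in $[0,1]$, equal to $0$ on $(-\infty,3/2]$ and to $1$ on $[2,\infty)$. Let $P$ range over the $n$-dimensional span of $z^{-q-2},\dots,z^{-q-n-1}$, with a fixed norm $\|P\|$. For $\Lambda>0$, define
\[
u=\chi(\Re z^\sigma)\,e^{-\varphi}e^{\Lambda z^\sigma}P(z)\quad\text{in }G,\qquad u=0\quad\text{outside }G .
\]
This function belongs to the form domain. The function $\D_\varphi u$ is supported in $\{\Re z^\sigma\leq2\}$, and the gradient of the cut-off is bounded. By \eqref{eq:Pauli},
\[
\Q_\varphi(u)-b\|u\|^2=\|\D_\varphi u\|^2-(1+b)\|u\|_\Sigma^2\leq\big(Ce^{4\Lambda}-ce^{6\Lambda}\big)\|P\|^2,
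\]
with constants independent of $b$ and $\Lambda$. We fix $\Lambda$ so that the right side is at most $-\|P\|^2$. On the other hand,
\[
\|u\|^2\leq C\|P\|^2\sup_{r>0}e^{2\Lambda r^\sigma-br^2/2}\leq C\|P\|^2\exp\big(C'b^{-\sigma/(2-\sigma)}\big).
\]
The $n$th min-max value of $\mathcal L_{a,\alpha}$ is therefore at most
\[
b-C^{-1}\exp\big(-C'b^{-\sigma/(2-\sigma)}\big).
\]
Since $\sigma/(2-\sigma)<1$, Lemma~\ref{lem:beta} shows that this is less than $\beta_a$ for small $b$. As $\beta_a$ is the bottom of the essential spectrum, the first $n$ min-max values are eigenvalues.
\end{proof}

\appendix

\section{Frenet coordinates}\label{app}

Parametrize a smooth part of $\Gamma$ by arc length, $s\mapsto x(s)$, with $\Om_2$ on the left. Let $T=x'$ and $\nu=-iT$, viewed as complex numbers. Then $\nu$ points into $\Om_1$, and $\nu'=kT$, where $k$ is the curvature. For small $|t|$, the map $(s,t)\mapsto x(s)+t\nu(s)$ is a diffeomorphism with area element $(1+kt)\,ds\,dt$.

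The potential $\varphi$ is $C^1$, and it is smooth up to the smooth part of $\Gamma$ from either side. Write $\nabla_{\!\mathbf A}=h\nabla-i\mathbf A$. Since the frame $(\nu,T)$ is direct,
\[
\D=\nu\,\big(\nu\cdot\nabla_{\!\mathbf A}+i\,T\cdot\nabla_{\!\mathbf A}\big).
\]
On $\Gamma$, the second term in the parentheses is $\p=ih\partial_s+\mathbf A\cdot T$. Suppose that $\D u=0$ on one side of $\Gamma$ and $|u|=1$ on $\Gamma$. Then $\p u/u$ is real, and taking real parts gives
\begin{equation}\label{eq:momentum}
\p u=-h\,(\partial_\nu\log|u|)\,u\qquad\text{on }\Gamma .
\end{equation}

On the side $t>0$, we remove the normal component of $\mathbf A$ by a gauge transformation equal to the identity on $\Gamma$. Since $B=-1$ there, the $ds$ component of the potential becomes $(\mathbf A\cdot T)|_\Gamma-t-kt^2/2$. In this gauge,
\begin{equation}\label{eq:Frenet}
\overline\nu\,\D=h\partial_t+\frac{1}{1+kt}\Big(\p-t-\frac{kt^2}2\Big).
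\end{equation}
In particular, with $\D_0=h\partial_t+\p-t$,
\[
\big|(1+kt)^{1/2}\,\overline\nu\,\D u-\D_0u\big|\leq C\big(t\,|\nabla_{\!\mathbf A}u|+t^2|u|\big).
\]
The same bound holds with $|\nabla_{\!\mathbf A}u|$ replaced by $|h\partial_tu|+|(\p-t)u|$.

\begin{thebibliography}{99}

\bibitem{ABWZ} O. Agam, E. Bettelheim, P. Wiegmann, A. Zabrodin, \emph{Viscous fingering and the shape of an electronic droplet in the quantum Hall regime}, Phys. Rev. Lett. 88 (2002), 236801.

\bibitem{AHK} W. Assaad, B. Helffer, A. Kachmar, \emph{Semi-classical eigenvalue estimates under magnetic steps}, arXiv:2108.03964.

\bibitem{AK} W. Assaad, A. Kachmar, \emph{Lowest energy band function for magnetic steps}, J. Spectr. Theory 12 (2022).

\bibitem{BLRS} J.-M. Barbaroux, L. Le Treust, N. Raymond, E. Stockmeyer, \emph{On the semiclassical spectrum of the Dirichlet--Pauli operator}, J. Eur. Math. Soc. 23 (2021).

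\bibitem{BFKR} V. Bonnaillie-No\"el, S. Fournais, A. Kachmar, N. Raymond, \emph{Discrete spectrum of the magnetic Laplacian on perturbed half-planes}, arXiv:2208.13646.

\bibitem{BS} A. B\"ottcher, B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed., Springer, 2006.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{L'asymptotique de Weyl pour les bouteilles magn\'etiques}, Comm. Math. Phys. 105 (1986), 327--335.

\bibitem{De} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), no.~4, 189--229.

\bibitem{EKP} T. Ekholm, H. Kova\v r\'\i k, F. Portmann, \emph{Estimates for the lowest eigenvalue of magnetic Laplacians}, J. Math. Anal. Appl. 439 (2016).

\bibitem{FFGKS} S. Fournais, R. L. Frank, M. Goffeng, A. Kachmar, M. Sundqvist, \emph{Counting negative eigenvalues for the magnetic Pauli operator}, Duke Math. J. 174 (2025).

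\bibitem{FHKR} S. Fournais, B. Helffer, A. Kachmar, N. Raymond, \emph{Effective operators on an attractive magnetic edge}, J. \'Ec. polytech. Math. 10 (2023).

\bibitem{FK} S. Fournais, A. Kachmar, \emph{Counting eigenvalues below the lowest Landau level}, preprint, 2024.

\bibitem{Fr} R. L. Frank, \emph{On the asymptotic number of edge states for magnetic Schr\"odinger operators}, Proc. Lond. Math. Soc. 95 (2007), 1--19.

\bibitem{HS} B. Helffer, M. Persson Sundqvist, \emph{On the semi-classical analysis of the ground state energy of the Dirichlet Pauli operator}, J. Math. Anal. Appl. 449 (2017).

\bibitem{HPRS} P. D. Hislop, N. Popoff, N. Raymond, M. P. Sundqvist, \emph{Band functions in the presence of magnetic steps}, Math. Models Methods Appl. Sci. 26 (2016).

\bibitem{HSV} M. Hitrik, J. Sj\"ostrand, M. Vogel, \emph{Weyl laws for exponentially small singular values of the $\bar\partial$ operator}, preprint, 2025.

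\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{KSu} A. Kachmar, M. Sundqvist, \emph{Bound states for the magnetic Neumann Laplacian in planar sectors}, arXiv:2607.12600.

\bibitem{KS} D. Kinderlehrer, G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{Mi} G. Miranda, \emph{Discrete spectrum of the magnetic Laplacian on almost flat magnetic barriers}, arXiv:2308.14680.

\bibitem{NA} M. Nasrallah, I. Almoustafa, \emph{Counting eigenvalues below the lowest Landau level: Robin--Dirichlet boundary conditions in an annulus}, arXiv:2611.15775.

\bibitem{RP} J. Reijniers, F. M. Peeters, \emph{Snake orbits and related magnetic edge states}, J. Phys.: Condens. Matter 12 (2000), 9771.

\bibitem{SV} J. Sj\"ostrand, M. Vogel, \emph{Tunneling for the $\bar\partial$-operator}, Vietnam J. Math. 52 (2024).

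\end{thebibliography}
\end{document}
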